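\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cH}{\mathcal{H}}

\title{Degree $4$ invariants of algebraic tori via characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demarche and Long on the degree $4$ cohomological invariants of a torus $T$ over a perfect field. The slice filtration, the Koszul complexes and the cosimplicial groups of the original proof are replaced by one elementary lemma: characteristic classes of $T$-torsors form a natural direct summand of the cohomology of a classifying variety. The proof covers $p$-primary torsion in characteristic $p$. We also correct two points in the original statement, and show by examples that both corrections are needed.
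\end{abstract}

\section{Introduction}

A cohomological invariant of an algebraic group $G$ over a field $F$ attaches to each $G$-torsor over a field $K\supset F$ a class in $H^d(K,\Q/\Z(j))$, functorially in $K$ \cite{GMS}. These invariants form a group $\Inv^d(G,\Q/\Z(j))$. Those that vanish on the trivial torsor form the subgroup $\Inv^d(G,\Q/\Z(j))_{norm}$.

For a torus $T$, Blinstein and Merkurjev \cite{BM} described the invariants of degree $3$ by means of the \'etale motivic cohomology of a classifying space, and applied this to unramified cohomology. Demarche and Long \cite{DL} treated degree $4$. Their proof first determines the motive of the classifying space over a separable closure, using the slice filtration and a Koszul resolution. It then passes to invariants through an exact sequence of cosimplicial groups. We show that both steps can be avoided.

Let $F$ be perfect, let $\Gamma=\mathrm{Gal}(F_{sep}/F)$, and let $\hT$ be the character lattice of $T$. Let $U\to U/T$ be a torsor, where $U$ is open in a representation of $T$ and has complement of large codimension. For a cohomology functor $H$, a class in $H(U/T)$ is \emph{balanced} if its two pull-backs to $(U\times U)/T$ agree. We write $H(BT)$ for the group of balanced classes, and $\bar H(BT)=H(BT)/H(F)$. For Chow groups and for the $K$-cohomology group $A^2(-,K_3^M)$ we have simply $H(BT)=H(U/T)$. The same holds for \'etale motivic cohomology in characteristic $0$ (Lemma \ref{retract}). Let $\Q/\Z(2)'$ be the part of $\Q/\Z(2)$ prime to the characteristic, and put
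\[
I=\ker\big(\CH^3(BT)\to \bar H^6_\et(BT,\Z(3))\big),\qquad
N=\ker\big(\bar H^6_\et(BT,\Z(3))\to S^3(\hT)^\Gamma\big).
\]

\begin{thm*}
For every torus $T$ over a perfect field $F$ there are natural exact sequences
\begin{equation}\label{row}
0\to A^2(BT,K_3^M)\to \bar H^5_\et(BT,\Z(3))\xrightarrow{\ \varphi\ }\Inv^4(T,\Q/\Z(3))_{norm}\to I\to 0,
\end{equation}
\begin{equation}\label{bent}
\begin{split}
\big(\hT\otimes K_2^M(F_{sep})\big)^\Gamma&\to H^2(F,\hT\otimes\Q/\Z(2)')\to \bar H^5_\et(BT,\Z(3))\to \big(S^2(\hT)\otimes F_{sep}^*\big)^\Gamma\\
&\to H^3(F,\hT\otimes\Q/\Z(2)')\to N\to H^1(F,S^2(\hT)\otimes F_{sep}^*),
\end{split}
\end{equation}
\begin{equation}\label{col}
0\to I\to \CH^3(BT)_{tors}\to N.
\end{equation}
Moreover, let $\gamma_0:\bar H^4_\et(BT,\Z(2))/\CH^2(BT)\xrightarrow{\sim}\Inv^3(T,\Q/\Z(2))_{norm}$ be the isomorphism of \cite{BM}. The rule $\gamma(\gamma_0(h)\otimes a)=h\cup a$ defines a homomorphism
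\[
\gamma:\Inv^3(T,\Q/\Z(2))_{norm}\otimes F^*\to \bar H^5_\et(BT,\Z(3))\big/\big(\CH^2(BT)\cup F^*\big),
\]
the map $\varphi$ factors through this quotient, and $\varphi\circ\gamma$ is the cup product.
\end{thm*}

The three sequences are the row, the bent column and the right column of the diagram in \cite[Theorem 3.7]{DL}. The last assertion is its triangle. The only other cell of that diagram consists of two paths from $\bar H^5_\et$ to $N$, which are both zero. Our statement departs from the printed one at two points, where the literal reading is false.
\begin{itemize}
\item In \cite{DL} the target of $\gamma$ is $\bar H^5_\et(BT,\Z(3))$ itself, but $h\cup a$ depends on the choice of $h$. In general no homomorphism with that target makes the triangle commute (Proposition \ref{ex1}).
\item In characteristic $p$ one must take balanced classes in weight $3$, as \cite{BM,DL} already do in weight $2$ (Proposition \ref{ex2}). With this convention there is no need to invert $p$. If one does invert $p$, every class is balanced.
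\end{itemize}

As in \cite{DL}, a flasque resolution turns the theorem into a description of the fourth unramified cohomology group of any torus (Corollary \ref{unram}).

The proof rests on Lemma \ref{retract}, which says that $H(BT)$ is a direct summand of $H(U/T)$, naturally in $H$, and does not depend on $U$. Naturality lets us evaluate exact sequences and spectral sequences at $BT$. Independence of $U$ lets us compute over $F_{sep}$ on a product of projective spaces. The lemma is a variant of the double fibration argument of Bogomolov and Totaro \cite[Theorems 1.1 and 1.3]{To99}; see also \cite{EG} and \cite[\S1.1]{KN}. Where that argument uses homotopy invariance, we restrict to the zero section. Balanced classes come from \cite{BM}. Like \cite{DL}, we use the Hochschild--Serre spectral sequence and Kahn's sequence \eqref{K3}, which hold for all smooth varieties. We use no result of \cite{DL}.

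\section{Preliminaries}

Throughout, $F$ is a perfect field and $T$ is an $F$-torus. The letter $Y$ denotes a smooth $F$-variety. A \emph{functor} is a contravariant functor from smooth $F$-varieties to abelian groups.

\subsection{Algebraic tori}

A \emph{model of depth $c$} is a representation $V$ of $T$ with a $T$-stable open subset $U$, such that $V\setminus U$ has codimension at least $c$ and $U$ is a $T$-torsor over a smooth variety $X=U/T$. Models of every depth exist \cite[Remark 1.4]{To99}. For $T=\mathbb G_m^d$, a model of depth $r+1$ is
\begin{equation}\label{split}
U=(\mathbb A^{r+1}\setminus\{0\})^d,\qquad X=(\mathbb P^r)^d.
\end{equation}

\subsection{Cohomological invariants}

We use the analogue of invariants for torsors over varieties. A \emph{characteristic class} with values in a functor $H$ is a rule $\alpha$ that attaches to each isomorphism class of $T$-torsors $E\to Y$ an element $\alpha(E)\in H(Y)$, compatibly with pull-back. From now on $H(BT)$ denotes the group of characteristic classes. Lemma \ref{retract} shows that this agrees with the notation of the introduction. Evaluation on the trivial torsor gives a decomposition $H(BT)=H(F)\oplus\bar H(BT)$, natural in $H$.

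Following \cite{KN}, we call $H$ \emph{$c$-pure} if $H(Y)\to H(Y\setminus Z)$ is bijective whenever $Z$ is closed of codimension at least $c$. We call it \emph{pure} if it is $c$-pure for some $c$. Kernels and cokernels of morphisms of pure functors are pure. We call $H$ \emph{homotopy invariant} if $H(Y)\to H(W)$ is bijective for every vector bundle $W\to Y$.

\subsection{Motivic cohomology}

We write $H^i(Y,\Z(n))$ for motivic cohomology and $H^i_\et(Y,\Z(n))$ for its \'etale version. The Zariski sheaf attached to $H^d_\et(-,\Q/\Z(j))$ is denoted by $\cH^d(j)$. We need the following standard facts, none of which involves tori.

\begin{enumerate}
\item[(F1)] \cite[\S2.1]{Ka}. The functor $H^i(-,\Z(n))=\CH^n(-,2n-i)$ is homotopy invariant and $(n+1)$-pure. On fields it commutes with filtered unions, vanishes for $i>n$, and equals $K_n^M$ for $i=n$. Also $\Z(0)=\Z$ and $\Z(1)=\mathbb G_m[-1]$.

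\item[(F2)] \cite[Th\'eor\`eme 2.6]{Ka}. We have $H^i_\et(Y,\Q(n))=H^i(Y,\Z(n))\otimes\Q$. In the \'etale topology, $\Z/m(n)=\mu_m^{\otimes n}$ for $m$ invertible in $F$, and $\Z/p^r(n)=W_r\Omega^n_{\log}[-n]$ in characteristic $p$.

\item[(F3)] \emph{Projective bundle formula.} For $i\le 2n$ and $r\ge n$, the powers of the hyperplane class give an isomorphism
\[
\bigoplus_{j=0}^nH^{i-2j}_\et(Y,\Z(n-j))\xrightarrow{\sim}H^i_\et(Y\times\mathbb P^r,\Z(n)).
\]
By (F2), this combines \cite[Theorem 15.12]{MVW}, \cite[VI.10.1]{Mi} and \cite[I.2]{Gr}.

\item[(F4)] \emph{Gersten resolution} \cite{CTHK,GS}. On $Y$, the sheaf $\cH^d(j)$ has a flasque resolution with $a$-th term $\bigoplus_{y\in Y^{(a)}}(i_y)_*H^{d+a}_y(Y,\Q/\Z(j))$. By excision, the local cohomology group at $y$ may be computed on the henselization at $y$.

\item[(F5)] \cite[Proposition 2.9 and Remarques 2.10]{Ka}. There are exact sequences, natural in $Y$,
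\begin{equation}\label{K2}
0\to\CH^2(Y)\to H^4_\et(Y,\Z(2))\to H^0(Y,\cH^3(2))\to0,
\end{equation}
\begin{equation}\label{K3}
\begin{split}
0\to A^2(Y,K_3^M)\to H^5_\et(Y,\Z(3))&\to H^0(Y,\cH^4(3))\\
&\to\CH^3(Y)\to H^6_\et(Y,\Z(3)).
\end{split}
\end{equation}
They follow from the norm residue theorem. Here $A^2(Y,K_3^M)=H^5(Y,\Z(3))$. The maps to $H^0(Y,\cH^{n+1}(n))$ are given on local rings by the inverse of the Bockstein isomorphism $\partial:H^{n+1}_\et(-,\Q/\Z(n))\to H^{n+2}_\et(-,\Z(n))$.
\end{enumerate}

\begin{lem}\label{pure}
The functors $H^0(-,\cH^d(j))$ and $H^i_\et(-,A(n))$, for $A=\Z$, $\Z/m$ or $\Q/\Z$, are pure. The latter are homotopy invariant in characteristic $0$, and in characteristic $p$ after inverting $p$.
\end{lem}

\begin{proof}
Let $Z\subset Y$ be closed of codimension at least $c$. By (F4), $H^a_Z(Y,\cH^d(j))=0$ for $a<c$. The Leray spectral sequence then shows that \'etale cohomology with supports in $Z$ and coefficients in $\Q/\Z(j)$ vanishes in degrees less than $c$. So $H^0(-,\cH^d(j))$ and $H^i_\et(-,\Q/\Z(j))$ are pure. The second functor is homotopy invariant away from the characteristic \cite[VI.4.20]{Mi}. With rational coefficients both properties hold by (F1) and (F2). The five lemma gives the other cases.
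\end{proof}

\section{Main results}

\subsection{Cohomology of the classifying space of a torus}

\begin{lem}\label{retract}
Let $H$ be a $c$-pure functor and let $U\to X$ be a model of depth $c$. The map
\[
\ev:H(BT)\to H(X),\qquad\alpha\mapsto\alpha(U),
\]
has a left inverse $\rho$ that is natural in $H$. The image of $\ev$ is the group of balanced classes. If $H$ is homotopy invariant, then $\ev$ is bijective.
\end{lem}

\begin{proof}
Let $E\to Y$ be a torsor. Form the vector bundle $\pi:(E\times V)/T\to Y$, with zero section $s$. Its open subset $(E\times U)/T$ has complement of codimension at least $c$, and has two projections
\[
Y\xleftarrow{\ p_1\ }(E\times U)/T\xrightarrow{\ p_2\ }X.
\]
For $h\in H(X)$, the class $p_2^*h$ extends uniquely to a class $h_E$ on $(E\times V)/T$. Put
\[
\rho(h)(E)=s^*h_E.
\]
By uniqueness of the extension, this commutes with pull-back in $Y$ and is natural in $H$.

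Suppose that $h=\alpha(U)$. The torsors $p_1^*E$ and $p_2^*U$ are both isomorphic to $E\times U$, so $p_2^*h=p_1^*\alpha(E)$. Hence $h_E=\pi^*\alpha(E)$ and $\rho(h)=\alpha$. Taking $E=U$ shows that $h$ is balanced. Conversely, if $h$ is balanced, then $h_U=\pi^*h$, so $h=\ev(\rho(h))$.

Finally, let $H$ be homotopy invariant and let $h$ be arbitrary. Then $h_U=\pi^*h'$ for some $h'\in H(X)$, so $p_2^*h=p_1^*h'$. Restriction to the diagonal gives $h=h'$. Thus $h$ is balanced.
\end{proof}

\begin{cor}\label{exact}
\textup{(a)} An exact sequence of pure functors stays exact under $H\mapsto H(BT)$ and under $H\mapsto\bar H(BT)$.

\textup{(b)} There is a natural spectral sequence
\[
E_2^{a,b}=H^a\big(F,\bar H^b_\et(BT_{sep},\Z(n))\big)\Longrightarrow\bar H^{a+b}_\et(BT,\Z(n)).
\]
The same holds without bars, and with coefficients in $\Z/m(n)$.
\end{cor}

\begin{proof}
(a) Choose a model deep enough for three consecutive terms. Their sequence at $BT$ is a direct summand of their sequence at $X$, so it is exact.

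(b) Put $G^b(Y)=H^b_\et(Y_{sep},\Z(n))$, and consider the Hochschild--Serre spectral sequence
\[
H^a(F,G^b(Y))\Longrightarrow H^{a+b}_\et(Y,\Z(n)).
\]
For $b<0$ the group $G^b(Y)$ is uniquely divisible by (F2). So the negative rows lie in the column $a=0$ and cause no convergence problem; compare \cite[\S2.3]{Ka}. The $E_2$-terms and the abutment are pure functors of $Y$. Taking kernels and cokernels, so are the later terms and the steps of the filtration. By (a), we may evaluate the spectral sequence at $BT$.

It remains to identify the $E_2$-terms. The idempotent $e=\ev\circ\rho$ is composed of pull-backs along $F$-morphisms and the inverse of one such pull-back. It is therefore $\Gamma$-linear on $G^b(X)$, and it induces the corresponding idempotent on $H^a(F,G^b(X))$. Hence $eH^a(F,G^b(X))=H^a(F,eG^b(X))$. Lemma \ref{retract} over $F_{sep}$ gives $eG^b(X)=H^b_\et(BT_{sep},\Z(n))$. Now split off the constant classes. The proof for $\Z/m(n)$ is the same.
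\end{proof}

A character $\chi\in\hT$ turns each $T_{sep}$-torsor into a line bundle. Its first Chern class is a characteristic class $c_1(\chi)\in H^2_\et(BT_{sep},\Z(1))$, and $\chi\mapsto c_1(\chi)$ is a homomorphism of $\Gamma$-modules.

\begin{prop}\label{geom}
For $b\le2n$, products of the classes $c_1(\chi)$ give an isomorphism of $\Gamma$-modules
\[
\bigoplus_{j=0}^nS^j(\hT)\otimes H^{b-2j}(F_{sep},\Z(n-j))\xrightarrow{\sim}H^b_\et(BT_{sep},\Z(n)).
\]
The summand $j=0$ consists of the constant classes.
\end{prop}

\begin{proof}
The map is equivariant by construction. To check that it is bijective we may forget $\Gamma$ and use the model \eqref{split} over $F_{sep}$, with $r$ large. The composite of our map with $\ev$ is bijective by (F3), and $\ev$ is injective by Lemma \ref{retract}. So both maps are bijective.
\end{proof}

The next lemma is known; see \cite[Theorem 1.1]{Ge}. We recall the usual weight argument.

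\begin{lem}\label{weight}
The group $H^i(F_{sep},\Z(2))$ is uniquely divisible for $i\ne1$. For $i=1$ it contains the $\Gamma$-module $\Q/\Z(2)'$, with uniquely divisible quotient.
\end{lem}

\begin{proof}
The field $F_{sep}$ is algebraically closed. By (F2), its cohomology with coefficients in $\Q/\Z(2)$ is $\Q/\Z(2)'$, placed in degree $0$. By the long exact sequence of $\Z\to\Q\to\Q/\Z$, it suffices to show that $H^0(F_{sep},\Q(2))\to\Q/\Z(2)'$ is zero. Any $\Q$-line in the source comes from a finitely generated subfield $k$. Its image is a divisible subgroup of $H^0(k,\Q/\Z(2)')$. Each $\ell$-primary part of this group is finite, because the $\ell$-adic cyclotomic character of $k$ has infinite image. So the image is zero.
\end{proof}

\begin{cor}\label{seven}
There is a natural exact sequence \eqref{bent}.
\end{cor}

\begin{proof}
Proposition \ref{geom} and (F1) give
\[
\bar H^b_\et(BT_{sep},\Z(3))=
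\begin{cases}
\hT\otimes H^{b-2}(F_{sep},\Z(2))&b\le4,\\
S^2(\hT)\otimes F_{sep}^*&b=5,\\
S^3(\hT)&b=6.
\end{cases}
\]
Take $n=3$ in Corollary \ref{exact}(b). Then $E_2^{0,4}=(\hT\otimes K_2^M(F_{sep}))^\Gamma$, and $N$ is the kernel of the edge map in degree $6$. Lemma \ref{weight} gives
\[
E_2^{a,b}=0\quad(a>0,\ b\le4,\ b\ne3),\qquad
E_2^{a,3}=H^a(F,\hT\otimes\Q/\Z(2)')\quad(a\ge2).
\]
So only $E^{2,3}$ and $E^{0,5}$ contribute to $\bar H^5_\et$, and only $E^{3,3}$ and $E^{1,5}$ contribute to $N$. The only differentials that can affect the first three of these terms are $d_2:E_2^{0,4}\to E_2^{2,3}$ and $d_3:E_2^{0,5}\to E_2^{3,3}$. No differential arrives at $E^{1,5}$. We obtain the exact sequence
\[
E_2^{0,4}\to E_2^{2,3}\to\bar H^5_\et(BT,\Z(3))\to E_2^{0,5}\to E_2^{3,3}\to N\to E_2^{1,5},
\]
which is \eqref{bent}.
\end{proof}

\subsection{Cohomological invariants of tori}

In view of Lemma \ref{retract}, the next statement is a form of \cite[Theorem 3.4]{BM}. We include a direct proof, by the specialization argument of Rost and Totaro \cite[Part 1, \S11 and Appendix C]{GMS}.

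\begin{prop}\label{inv}
Restriction to fields is an isomorphism $H^0(BT,\cH^d(j))\xrightarrow{\sim}\Inv^d(T,\Q/\Z(j))$.
\end{prop}

\begin{proof}
As $F$ is perfect, a field $K\supset F$ is the filtered union of its smooth $F$-subalgebras $A$, and $H^1(K,T)=\varinjlim H^1(A,T)$. Hence a characteristic class $\alpha$ determines a unique invariant $i$ such that
\begin{equation}\label{spec}
i(E_y)=y^*\alpha(E)
\end{equation}
for every torsor $E\to Y$ and every field-valued point $y$ of $Y$. By (F4), a section of $\cH^d(j)$ is determined by its values at the generic points. So $i$ determines $\alpha$.

Conversely, let $i$ be an invariant. Let $E\to Y$ be a torsor, where $Y$ is connected with generic point $\eta$. For $y\in Y$, let $R$ be the henselization of $\mathcal O_{Y,y}$ and let $L$ be its fraction field. The residue field $F(y)$ is separably generated over $F$, so Hensel's lemma lifts it to a subfield of $R$ containing $F$. The torsors $E_R$ and $(E_y)_R$ have the same closed fibre. As $T$ is smooth, they are isomorphic. Therefore
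\begin{equation}\label{hensel}
i(E_\eta)_L=i(E_y)_L,
\end{equation}
and this class comes from $R$. Taking $y$ of codimension $1$, we see from (F4) that $i(E_\eta)$ extends to a section $\alpha(E)\in H^0(Y,\cH^d(j))$.

For arbitrary $y$, the map $H^d_\et(R,\Q/\Z(j))\to H^d_\et(L,\Q/\Z(j))$ is injective, by (F4) on the \'etale neighbourhoods of $y$. So \eqref{hensel} gives $\alpha(E)_R=i(E_y)_R$, and \eqref{spec} follows. For a morphism $g:Y'\to Y$, formula \eqref{spec} shows that $g^*\alpha(E)$ and $\alpha(g^*E)$ agree at the generic points of $Y'$. Thus $\alpha$ is a characteristic class, and it restricts to $i$.
\end{proof}

\begin{proof}[Proof of the Theorem]
All terms of \eqref{K2} and \eqref{K3} are pure functors of $Y$. Apply $H\mapsto\bar H(BT)$ to them. The groups $\CH^2$, $\CH^3$ and $A^2(-,K_3^M)$ vanish on $\operatorname{Spec}F$, so the bar does not affect them. By Corollary \ref{exact}(a) and Proposition \ref{inv}, the sequence \eqref{K2} gives the isomorphism $\gamma_0$, and \eqref{K3} gives \eqref{row}. The sequence \eqref{bent} is Corollary \ref{seven}.

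By \eqref{K3} for a deep model $X$, the group $I$ is a quotient of the torsion group $H^0(X,\cH^4(3))$. So $I\subset\CH^3(BT)_{tors}$. The cycle map sends $\CH^3(BT)_{tors}$ into $N$, because $S^3(\hT)$ is torsion-free. This proves \eqref{col}.

On a torsor over a field, both $\gamma_0$ and $\varphi$ are given by evaluation followed by $\partial^{-1}$. The Bockstein map $\partial$ commutes with cup product on the right by $a\in F^*=H^1(F,\Z(1))$. Hence
\[
\varphi(h\cup a)=\gamma_0(h)\cup a\qquad\text{for all }h\in\bar H^4_\et(BT,\Z(2)).
\]
In particular $\varphi$ vanishes on $\CH^2(BT)\cup F^*$. Since $\gamma_0(h)$ determines $h$ modulo $\CH^2(BT)$, the map $\gamma$ is well defined, and $\varphi\circ\gamma$ is the cup product.

All the maps are defined on characteristic classes and do not depend on a model. They therefore commute with homomorphisms of tori and with extensions of the perfect base field.
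\end{proof}

\subsection{Unramified cohomology}

For a torus $S$, let $\bar H^d_{nr}(F(S),\Q/\Z(j))$ be the unramified cohomology of its function field over $F$, modulo the constant classes.

\begin{cor}\label{unram}
Suppose that $1\to T\to P\to S\to1$ is an exact sequence of tori over a perfect field $F$, with $P$ quasi-trivial and $T$ flasque. Then the Theorem holds with $\Inv^{n+1}(T,\Q/\Z(n))_{norm}$ replaced by $\bar H^{n+1}_{nr}(F(S),\Q/\Z(n))$, for $n=2,3$.
\end{cor}

\begin{proof}
By \cite[Theorem 5.7]{BM}, evaluation on the generic fibre of $P\to S$ is an isomorphism between these groups. It commutes with cup product by $F^*$.
\end{proof}

\section{Examples}

The two examples below justify the corrections made in the introduction. They play no part in the proof of the Theorem. In both we use that $H^{n+1}_\et(K,\Z/m(n))$ injects into $H^{n+1}_\et(K,\Q/\Z(n))$ for a field $K$. This follows from the norm residue theorem, and from the Bloch--Gabber--Kato theorem at the characteristic.

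\begin{prop}\label{ex1}
Let $F=\mathbb C(s,t)$, let $T_0$ be the norm one torus of $F(\sqrt s)/F$, and let $T=T_0\times T_0$. There is no homomorphism
\[
\tilde\gamma:\Inv^3(T,\Q/\Z(2))_{norm}\otimes F^*\to\bar H^5_\et(BT,\Z(3))
\]
such that $\varphi\circ\tilde\gamma$ is the cup product.
\end{prop}

\begin{proof}
The $T$-torsors $E_{u,v}$ over a field $K$ are classified by pairs $u,v\in K^*$, each taken modulo norms from $K\otimes_FF(\sqrt s)$. So the mod $2$ symbol $\iota(E_{u,v})=(s,u,v)$ is a normalized invariant, and $2\iota=0$. If $\tilde\gamma$ exists, then $\tilde\gamma(\iota\otimes t)$ is killed by $2$. By Corollary \ref{exact}(a) it is the Bockstein of a class $w\in H^4_\et(BT,\Z/2)$. This class satisfies $w(E_{u,v})=(s,u,v,t)$.

The sequence $1\to\mu_2\to T_0\xrightarrow{2}T_0\to1$ gives classes $x,y\in H^2_\et(BT,\Z/2)$, one for each factor. Over $F_{sep}$ they are the Chern classes of a basis of $\hT$. As in Proposition \ref{geom}, we get $H^*_\et(BT_{sep},\Z/2)=\Z/2[x,y]$. Since $x$ and $y$ are defined over $F$, the Hochschild--Serre spectral sequence degenerates, and
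\[
H^*_\et(BT,\Z/2)=H^*(F,\Z/2)[x,y].
\]
Thus $w=w_1+w_2+\epsilon xy$, where $\epsilon\in\Z/2$ and $w_k$ depends only on the $k$-th factor.

Take $K=F(u,v)$, with $u$ and $v$ indeterminates. The class $xy$ vanishes on $E_{u,v}$, $E_{u,1}$, $E_{1,v}$ and $E_{1,1}$. Indeed, $T$ and these torsors are defined over $\mathbb C(s,u,v)$, which has cohomological dimension $3$. Therefore
\[
(s,u,v,t)=w(E_{u,v})-w(E_{u,1})-w(E_{1,v})+w(E_{1,1})=0.
\]
This is a contradiction, since the symbol has a non-zero iterated residue.
\end{proof}

The failure of homotopy invariance behind the second example is pointed out in \cite[\S1]{To20}.

\begin{prop}\label{ex2}
Let $\operatorname{char}F=p>0$ and $T=\mathbb G_m$. There are models $X$ of arbitrarily large depth for which $A^2(X,K_3^M)\to H^5_\et(X,\Z(3))/H^5_\et(F,\Z(3))$ is not surjective. As $\mathbb G_m$ has no non-zero normalized invariant, \eqref{row} fails if unbalanced classes are allowed.
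\end{prop}

\begin{proof}
Add a trivial representation to \eqref{split}, so that $X=\mathbb P^r\times\mathbb A^4$. Let $x_0,\dots,x_3$ be coordinates on $\mathbb A^4$. The exact sequence of \'etale sheaves
\[
0\to\Omega^3_{\log}\to\Omega^3\to\Omega^3/d\Omega^2\to0
\]
attaches to the form $x_0\,dx_1\wedge dx_2\wedge dx_3$ a class $w\in H^4_\et(X,\Z/p(3))$. It vanishes at every rational point. At the generic point it is Kato's symbol $[z,x_1,x_2,x_3\}$, where $z=x_0x_1x_2x_3$. In the coordinates $z,x_1,x_2,x_3$, take successive residues at $x_3$, $x_2$ and $x_1$ \cite[\S2]{To20}. The result is, up to sign, the Artin--Schreier class of $z$, which is non-zero. So the Bockstein of $w$ has non-constant image in $H^0(X,\cH^4(3))$. By \eqref{K3}, it is not the sum of a constant class and a class from $A^2(X,K_3^M)$.
\end{proof}

\end{document}
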